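\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\Hn}{{\mathbb{H}^n}}
\newcommand{\Hnk}{{\mathbb{H}^n_\kappa}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of the Harnack inequality on hyperbolic spaces]{A short proof of the Harnack inequality for fractional Laplacian-type operators on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

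\begin{abstract}
We give a short proof of the Harnack inequality and H\"older estimates of Kim, Kim, and Lee for fully nonlinear nonlocal operators of order $2s$ on the hyperbolic space of curvature $-\kappa$. The constants remain bounded as $s \to 1$ and as $\kappa \to 0$. We touch a supersolution from below by exponentials of affine functions on the hyperboloid. These functions do the work of both the barrier and the envelope in the Alexandrov--Bakelman--Pucci argument, and a summation over distance layers replaces the Calder\'on--Zygmund decomposition.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

Caffarelli and Silvestre \cite{CS09} extended the Krylov--Safonov theory \cite{KS80} to fully nonlinear integro-differential equations in $\mathbb{R}^n$. Their estimates do not degenerate when the order of the equation tends to two, so they contain the second-order theory as a limit.

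On Riemannian manifolds, the Harnack inequality for second-order equations in non-divergence form goes back to Cabr\'e \cite{Cab97}; see also \cite{Kim04,WZ13}. Nonlocal equations were treated by Kim, Kim, and Lee, first under nonnegative curvature \cite{KKL22a} and then on the hyperbolic spaces $\Hnk$ of curvature $-\kappa<0$ \cite{KKL21}. The purpose of this paper is to give a simpler proof of the Harnack inequality in \cite{KKL21} and of the H\"older estimates that accompany it.

Let $n \geq 2$, and let $p_\kappa(t,\rho)$ be the heat kernel of $\Hnk$ at time $t$ and distance $\rho$. The fractional Laplacian of order $2s \in (0,2)$ has the kernel
\begin{equation} \label{eq:kernel}
\mathcal{K}_{n,s,\kappa}(\rho) = \frac{1}{|\Gamma(-s)|} \int_0^\infty p_\kappa(t,\rho) \, \frac{\d t}{t^{1+s}}.
\end{equation}
We write $d$ for the distance, $\d z$ for the volume element, and $z^\ast = \exp_x(-\exp_x^{-1}z)$ for the reflection of $z$ through $x$. Given $0<\lambda \leq \Lambda$, the class $\mathcal{L}_0$ consists of the operators
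\begin{equation*}
Lu(x) = \mathrm{P.V.} \int_{\Hnk} (u(z)-u(x)) \mathcal{K}(x,z) \, \d z
\end{equation*}
whose kernels are measurable and satisfy
\begin{equation} \label{eq:class}
\lambda \mathcal{K}_{n,s,\kappa}(d(x,z)) \leq \mathcal{K}(x,z) \leq \Lambda \mathcal{K}_{n,s,\kappa}(d(x,z)), \qquad \mathcal{K}(x,z) = \mathcal{K}(x,z^\ast).
\end{equation}
The extremal operators are $\M^+u = \sup_{L \in \mathcal{L}_0} Lu$ and $\M^-u = \inf_{L \in \mathcal{L}_0} Lu$. As in \cite{KKL21}, the size of the right-hand side is measured by means of the scale function
\begin{equation*}
\mathcal{I}_{0,\kappa}(R) = \int_{B_R(x)} d(x,z)^2 \, \mathcal{K}_{n,s,\kappa}(d(x,z)) \, \d z.
\end{equation*}

\begin{remark}
\begin{enumerate}[(i)]
\item
In \cite{BGS15,KKL21} the kernel is written in terms of Bessel functions. That expression is obtained, up to a positive factor depending on $n$ and $s$, by inserting the explicit heat kernel into \eqref{eq:kernel}; see \cite[Section~3]{KKL22b}. Such a factor has no effect on the theorems below, because it multiplies $\M^\pm$ and $\mathcal{I}_{0,\kappa}$ alike.
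\item
The symmetry condition in \eqref{eq:class} is the one imposed in \cite{CS09,KKL22a}. It is implicit in \cite{KKL21}, where $\M^\pm$ are computed with second differences throughout. It cannot be dropped: without it, for $\lambda<\Lambda$ and $s \geq 1/2$, one has $\M^\pm u(x) = \pm\infty$ wherever $\nabla u(x) \neq 0$.
\end{enumerate}
\end{remark}

We now state the results. Balls written without a center are centered at a fixed point $o$.

\begin{theorem}[Harnack inequality] \label{thm:Harnack}
Fix $0<s_0 \leq s<1$, $\kappa>0$, $R>0$, and $C_0 \geq 0$. Suppose that $u \in C^2(B_{7R}) \cap L^\infty(\Hnk)$ is nonnegative in $\Hnk$ and that
\begin{equation} \label{eq:main}
\M^- u \leq C_0 \quad\text{and}\quad \M^+ u \geq -C_0 \quad\text{in } B_{7R}.
\end{equation}
Then
\begin{equation*}
\sup_{B_R} u \leq e^{C(1+\sqrt{\kappa}R)} \left( \inf_{B_R} u + C_0 \frac{(7R)^2}{\mathcal{I}_{0,\kappa}(7R)} \right),
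\end{equation*}
where $C$ depends only on $n$, $\lambda$, $\Lambda$, and $s_0$.
\end{theorem}

In the next statement, $\|u\|'_{C^\alpha(\overline{B_R})} = \|u\|_{L^\infty(B_R)} + R^\alpha [u]_{C^\alpha(\overline{B_R})}$.

\begin{theorem}[H\"older estimates] \label{thm:Holder}
Fix $s_0$, $s$, $\kappa$, $R$, and $C_0$ as above. Every $u \in C^2(B_{7R}) \cap L^\infty(\Hnk)$ for which \eqref{eq:main} holds obeys
\begin{equation*}
\|u\|'_{C^\alpha(\overline{B_R})} \leq C(1+\sqrt{\kappa}R)^\alpha \left( \|u\|_{L^\infty(\Hnk)} + C_0 \frac{(7R)^2}{\mathcal{I}_{0,\kappa}(7R)} \right),
\end{equation*}
where $\alpha \in (0,1)$ and $C$ depend only on $n$, $\lambda$, $\Lambda$, and $s_0$.
\end{theorem}

These statements contain \cite[Theorems~1.3 and~1.4]{KKL21}, that is, the Harnack inequality and the H\"older estimates of that paper. There the Harnack inequality is stated in a smaller ball $B_{\delta_1R}$, and $\delta_1$, $\alpha$, and $C$ depend on $\sqrt{\kappa}R$ in an unspecified way.

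The proof in \cite{KKL21} builds a hyperbolic counterpart of each step of \cite{CS09}. It uses monotonicity properties of integrals of Bessel functions, an envelope of paraboloids, hyperbolic dyadic rings, Jacobi fields, and Christ's dyadic cubes to reach a discrete Alexandrov--Bakelman--Pucci (ABP) estimate. This is combined with a barrier, constructed separately for $s$ near $1$ and for $s$ away from $1$, and with a Calder\'on--Zygmund decomposition. We need none of these steps; in particular, we neither use nor reprove the discrete ABP estimate. The only results that we quote in the proofs are the Vitali covering lemma and the heat kernel bounds of Davies and Mandouvalos \cite{DM88}.

The simplification comes from the choice of test functions. For $\kappa=1$, we call
\begin{equation} \label{eq:Gaussian}
\varphi_y(z) = \exp\left( -\frac{\cosh d(z,y)-1}{\ell^2} \right)
\end{equation}
the \emph{Gaussian} with vertex $y$ and width $\ell$, and we touch a positive supersolution from below by a multiple of $\varphi_y$. Three observations then give the $L^\varepsilon$-estimate.

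First, a Gaussian is its own barrier. Its second differences can be computed exactly, and one inequality at the contact point, valid for all $s$, both locates that point and controls the gap between the two functions.

Second, the logarithm of the quotient of two Gaussians of equal width is affine on the hyperboloid. Comparing the two directly shows that nearby contact points have nearby vertices. This gives a measure estimate without any envelope.

Third, this measure estimate holds for an arbitrary set of vertices. We apply it to the dyadic layers of the distance to a sublevel set and add the results, so no second covering argument is required.

Several ideas are borrowed. Estimating a set of vertices through the contact points is the method of Cabr\'e \cite{Cab97} and Savin \cite{Sav07}. The closest nonlocal argument known to us is that of Schwab and Silvestre \cite{SS16}, who, following \cite{IS16}, use this method to avoid the convex envelope in $\mathbb{R}^n$. Gaussians are the classical barriers of Hopf, and Lemma~\ref{lem:radius} is an integrated form of the ring lemma of \cite{CS09}. The distance layers are a variant of the growing ink spots of \cite{KS80}. For second-order equations, Mooney \cite{Moo19} and Sen \cite{Sen26} avoid covering arguments by a different method, based on envelopes and the area formula; our treatment of the boundary of the ball in Section~\ref{sec:Leps} resembles theirs. The passage from the $L^\varepsilon$-estimate to the two theorems is a condensed version of the arguments in \cite{CS09,Sil06}.

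Section~\ref{sec:preliminaries} collects the facts about $\Hn$ and the kernel that we need. The measure estimate is proved in Section~\ref{sec:measure} and the $L^\varepsilon$-estimate in Section~\ref{sec:Leps}. Sections~\ref{sec:Harnack} and~\ref{sec:Holder} contain the proofs of Theorems~\ref{thm:Harnack} and~\ref{thm:Holder}. The size of the kernel is computed in Appendix~\ref{sec:appendix}.

\section{Preliminaries} \label{sec:preliminaries}

A constant is \emph{universal} if it depends only on $n$, $\lambda$, $\Lambda$, and $s_0$. The letters $c$ and $C$ denote positive universal constants that may change from line to line, and $A \asymp B$ means $cB \leq A \leq CB$. Elements of $L^\infty$ are taken to be bounded measurable functions defined everywhere.

\subsection{Hyperbolic spaces}

The space $\Hnk$ is $\Hn = \mathbb{H}^n_1$ with all distances divided by $\sqrt{\kappa}$. Hence $p_\kappa(t,\rho) = \kappa^{n/2} p_1(\kappa t, \sqrt{\kappa}\rho)$, the extremal operators on $\Hnk$ are $\kappa^s$ times those on $\Hn$, and $\mathcal{I}_{0,\kappa}(R) = \kappa^{s-1}\mathcal{I}_{0,1}(\sqrt{\kappa}R)$. Replacing $R$ by $\sqrt{\kappa}R$ and $C_0$ by $\kappa^{-s}C_0$ therefore reduces both theorems to the case $\kappa=1$, which we assume from now on.

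We use the hyperboloid model
\begin{equation*}
\Hn = \lbrace y=(y_0,\bar{y}) \in \mathbb{R} \times \mathbb{R}^n : y_0^2-|\bar{y}|^2=1, \ y_0>0 \rbrace
\end{equation*}
with the metric $|\d\bar{y}|^2 - \d y_0^2$. Any given point $x$ can be moved to $(1,0)$ by an isometry. Polar coordinates centered at $x$ then take the form $z=(\cosh\tau, \omega \sinh\tau)$, where $\tau=d(x,z)$ and $\omega \in \mathbb{S}^{n-1}$. We have $\d z = \sinh^{n-1}\tau \, \d\tau \, \d\omega$, the reflection $z \mapsto z^\ast$ is $\omega \mapsto -\omega$, and
\begin{equation} \label{eq:cosines}
\cosh d(z,y) = y_0 \cosh\tau - (\omega \cdot \bar{y}) \sinh\tau, \qquad y_0 = \cosh d(x,y), \quad |\bar{y}| = \sinh d(x,y).
\end{equation}
The metric is bounded above by $|\d\bar{y}|^2$, so lifting a segment of $\mathbb{R}^n$ to $\Hn$ gives
\begin{equation} \label{eq:projection}
d(y,y') \leq |\bar{y}-\bar{y}'|.
\end{equation}
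Finally, $|B_r| \asymp r^n$ as long as $r$ is bounded by a universal constant.

\subsection{The kernel and the extremal operators}

We write $K = \mathcal{K}_{n,s,1}$ and $K_x(z) = K(d(x,z))$. All that we need to know about $K$ is its size, which is derived from the heat kernel bounds in Appendix~\ref{sec:appendix}.

\begin{lemma} \label{lem:kernel}
For all $\rho>0$ we have $K(\rho) \asymp (1-s) \rho^{-n-2s} (1+\rho)^{n-1+s} e^{-(n-1)\rho}$.
\end{lemma}

\begin{corollary} \label{cor:kernel}
Let $0<r \leq R \leq 1$ and $x \in \Hn$. Then
\begin{align}
&\int_{B_r(x)} d(x,z)^2 K_x(z) \, \d z \asymp r^{2-2s}, \label{eq:near} \\
&\int_{\Hn \setminus B_r(x)} g\Big(\frac{d(x,z)}{r}\Big) K_x(z) \, \d z \leq C r^{-2s} \int_1^\infty \frac{g(\tau)}{\tau^{1+s_0}} \, \d\tau \quad\text{for measurable } g \geq 0, \label{eq:far} \\
&\int_{\Hn} \min\Big\lbrace 1, \frac{d(x,z)^2}{r^2} \Big\rbrace K_x(z) \, \d z \leq C r^{-2s}, \label{eq:total} \\
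&K_x(z) \leq C (R/r)^{n+2s} K_{x_1}(z) \quad\text{if } d(x,z) \geq r \text{ and } d(x,x_1) \leq 3R. \label{eq:shift}
\end{align}
\end{corollary}

\begin{proof}
Since $\sinh\rho \asymp \rho e^\rho/(1+\rho)$, we have $K(\rho)\sinh^{n-1}\rho \asymp (1-s)\rho^{-1-2s}(1+\rho)^s$. This gives \eqref{eq:near}. It also gives \eqref{eq:far}, after we put $\rho=r\tau$ and use $1+r\tau \leq 2\tau$. These two estimates imply \eqref{eq:total}.

Let $k(\rho)$ denote the right-hand side in Lemma~\ref{lem:kernel}, which is a decreasing function. With $\rho=d(x,z)$ we get
\begin{equation*}
k(d(x_1,z)) \geq k(\rho+3R) \geq (1+3R/\rho)^{-n-2s} e^{-3(n-1)} k(\rho).
\end{equation*}
As $1+3R/\rho \leq 4R/r$, this proves \eqref{eq:shift}.
\end{proof}

Let $v$ be bounded, and of class $C^2$ near $x$. By the symmetry in \eqref{eq:class},
\begin{equation*}
Lv(x) = \int_\Hn \delta(v,x,z) \mathcal{K}(x,z) \, \d z, \qquad \delta(v,x,z) = \frac{v(z)+v(z^\ast)}{2} - v(x),
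\end{equation*}
and the integral converges absolutely by \eqref{eq:total}. If $v \geq 0$ near $x$, then $v^+ = v+v^-$ with $v^-=0$ near $x$, and therefore
\begin{equation} \label{eq:truncation}
\M^\pm v(x) \leq \M^\pm (v^+)(x) \leq \M^\pm v(x) + \Lambda \int_\Hn v^- K_x \, \d z.
\end{equation}

\section{A measure estimate} \label{sec:measure}

In this section and the next, $0<R \leq 1$ and $u \in C^2(B_{3R}) \cap L^\infty(\Hn)$ is a supersolution normalized by
\begin{equation} \label{eq:normalized}
u \geq 1 \ \text{ in } \Hn, \qquad u(o) \leq 2, \qquad \M^- u \leq R^{-2s} \ \text{ in } B_{3R}.
\end{equation}

Fix a width $\ell \in (0,R]$. For $y \in B_R$, let $\varphi_y$ be the Gaussian \eqref{eq:Gaussian} and put
\begin{equation*}
h_y = \inf_{\Hn} \frac{u}{\varphi_y}, \qquad \psi_y = h_y \varphi_y.
\end{equation*}
Thus $\psi_y \leq u$ and $\psi_y \leq h_y$ in $\Hn$. If $d(z,y) \geq 2R$, then
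\begin{equation*}
\frac{\varphi_y(o)}{\varphi_y(z)} \geq \exp\left( \frac{\cosh 2R - \cosh R}{\ell^2} \right) \geq e^{3/2} > 2 \geq \frac{u(o)}{u(z)},
\end{equation*}
so $u/\varphi_y$ is larger at $z$ than at $o$. Since $u$ is continuous on $\overline{B_{2R}(y)} \subset B_{3R}$, the infimum is attained in $B_{2R}(y)$. We choose one point $x_y \in B_{2R}(y)$ with $u(x_y)=\psi_y(x_y)$ and call it the \emph{contact point}.

The equation enters this section only through the following lemma.

\begin{lemma} \label{lem:contact}
There is a universal constant $N$ such that, for every $y \in B_R$,
\begin{equation*}
d(x_y,y) \leq N\ell \quad\text{and}\quad \int_\Hn (u-\psi_y) K_{x_y} \, \d z \leq C h_y \ell^{-2s}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $x=x_y$, $\psi=\psi_y$, and $D=d(x,y)<2$. Take polar coordinates centered at $x$ in which $\bar{y} = e_1 \sinh D$. By \eqref{eq:cosines}, $\psi(z) = \psi(x)e^{-a+b}$ and $\psi(z^\ast) = \psi(x)e^{-a-b}$, where
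\begin{equation*}
a = \frac{(\cosh\tau-1)\cosh D}{\ell^2}, \qquad b = \frac{\omega_1 \sinh\tau \sinh D}{\ell^2}.
\end{equation*}
For $\tau<\ell$ we have $0 \leq a \leq 4\tau^2/\ell^2$. Using $\cosh b \geq 1+b^2/2$, we obtain
\begin{equation*}
\frac{\delta(\psi,x,z)}{\psi(x)} = e^{-a}\cosh b - 1 \geq \frac{e^{-a}b^2}{2} - (1-e^{-a}) \geq \frac{D^2\tau^2\omega_1^2}{2e^4\ell^4} \mathbf{1}_{\lbrace \tau<\ell \rbrace} - 4\min\Big\lbrace 1, \frac{\tau^2}{\ell^2} \Big\rbrace.
\end{equation*}
The mean of $\omega_1^2$ over $\mathbb{S}^{n-1}$ is $1/n$. Hence \eqref{eq:near} and \eqref{eq:total} give
\begin{equation*}
L\psi(x) \geq \Big( c\frac{D^2}{\ell^2} - C \Big) \ell^{-2s} \psi(x) \quad\text{for every } L \in \mathcal{L}_0.
\end{equation*}
The function $u-\psi$ is nonnegative and vanishes at $x$, so $L(u-\psi)(x) \geq \lambda\int (u-\psi)K_x \, \d z$. We add these two inequalities and take the infimum over $L$. Since $\psi(x)=u(x) \geq 1$ and $\ell \leq R$,
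\begin{equation*}
\lambda \int_\Hn (u-\psi) K_x \, \d z + \Big( c\frac{D^2}{\ell^2} - C \Big) \ell^{-2s} \psi(x) \leq \M^-u(x) \leq R^{-2s} \leq \ell^{-2s}\psi(x).
\end{equation*}
Both assertions follow, because the integral is nonnegative and $\psi(x) \leq h_y$.
\end{proof}

We next select a radius at which the gap $u-\psi_y$ is of quadratic size on average. This is where the factor $1-s$ in the kernel cancels.

\begin{lemma} \label{lem:radius}
For every $y \in B_R$ there is a radius $r_y \in (0,\ell)$ such that
\begin{equation*}
\int_{B_{r_y}(x_y)} (u-\psi_y) \, \d z \leq C h_y \frac{r_y^{n+2}}{\ell^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $x=x_y$ and $g=(u-\psi_y)/h_y \geq 0$. By Fubini's theorem and Lemmas~\ref{lem:kernel} and~\ref{lem:contact},
\begin{equation*}
\int_0^\ell \bigg( \frac{1}{r^n} \int_{B_r(x)} g \, \d z \bigg) \frac{\d r}{r^{1+2s}} \leq \int_{B_\ell(x)} \frac{g(z)}{d(x,z)^{n+2s}} \, \d z \leq \frac{C\ell^{-2s}}{1-s} = 2C \int_0^\ell \frac{r^2}{\ell^2} \, \frac{\d r}{r^{1+2s}}.
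\end{equation*}
The first integrand therefore cannot exceed the last one for all $r \in (0,\ell)$.
\end{proof}

At this radius, the contact point controls the vertex.

\begin{lemma} \label{lem:vertex}
There is a universal constant $C_1$ with the following property. If $y,y' \in B_R$ and $d(x_y,x_{y'}) \leq r_y/2$, then $d(y,y') < C_1 r_y$.
\end{lemma}

\begin{proof}
Write $r=r_y$, $x'=x_{y'}$, and $w=\log(\psi_{y'}/\psi_y)$. Since $\psi_{y'}(x') = u(x') \geq \psi_y(x')$, we have $w(x') \geq 0$. Since $u$ lies above both $\psi_y$ and $\psi_{y'}$,
\begin{equation*}
u-\psi_y \geq (\psi_{y'}-\psi_y)^+ = \psi_y (e^w-1)^+ \geq \psi_y w^+.
\end{equation*}
By Lemma~\ref{lem:contact}, $B_{r/2}(x') \subset B_r(x_y) \subset B_{(N+1)\ell}(y)$, and $\psi_y \geq c h_y$ in the last ball. Thus Lemma~\ref{lem:radius} yields
\begin{equation} \label{eq:w}
\ell^2 \int_{B_{r/2}(x')} w^+ \, \d z \leq C r^{n+2}.
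\end{equation}

Now take polar coordinates centered at $x'$. Then $y_0 \geq 1$ and $y_0' = \cosh d(x',y') < 4$. For $\tau \leq 1$, formula \eqref{eq:cosines} gives
\begin{align*}
\ell^2 w(z) &= \ell^2 w(x') + (y_0-y_0')(\cosh\tau-1) + \omega \cdot (\bar{y}'-\bar{y}) \sinh\tau \\
&\geq -3\tau^2 + \omega \cdot (\bar{y}'-\bar{y}) \sinh\tau.
\end{align*}
Consequently $\tau \, (\omega \cdot (\bar{y}'-\bar{y}))^+ \leq \ell^2 w^+(z) + 3\tau^2$. Integrating over $B_{r/2}(x')$ and using \eqref{eq:w}, we find $c \, r^{n+1} |\bar{y}'-\bar{y}| \leq C r^{n+2}$. The lemma follows from \eqref{eq:projection}.
\end{proof}

The three lemmas combine into the main estimate of this section.

\begin{proposition} \label{prop:measure}
There is a universal constant $M \geq 2$ with the following property. Let $0<\rho \leq R$ and $t \geq 1$, and let $V \subset B_R$ be a measurable set such that $\dist(y,\lbrace u \leq t \rbrace) \leq 4\rho$ for all $y \in V$. Then
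\begin{enumerate}[(i)]
\item
$\dist(y,\lbrace u \leq Mt \rbrace) \leq \rho$ for all $y \in V$;
\item
$|V| \leq C \, |\lbrace z : u(z) \leq Mt, \ \dist(z,V)<\rho \rbrace|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Gaussians of width $\ell = \rho/(N+1)$. Let $y \in V$. By Lemma~\ref{lem:contact}, $B_{r_y}(x_y) \subset B_\rho(y)$. There is a point $z$ with $u(z) \leq t$ and $d(z,y) < 5(N+1)\ell$, whence $h_y \leq u(z)/\varphi_y(z) \leq Ct$. By Lemma~\ref{lem:radius}, the mean of $u-\psi_y$ over the ball
\begin{equation*}
B^y := B_{r_y/4}(x_y) \subset B_\rho(y)
\end{equation*}
is at most $Ch_y$. Recall that $\psi_y \leq h_y$. By Chebyshev's inequality, there is a universal $M \geq 2$ such that
\begin{equation} \label{eq:half}
|\lbrace u \leq Mt \rbrace \cap B^y| \geq \tfrac{1}{2} |B^y| \geq c \, r_y^n.
\end{equation}
In particular, (i) holds.

The balls $B_{C_1r_y}(y)$, $y \in V$, have bounded radii. By the Vitali covering lemma \cite[Theorem~1.2]{Hei01}, there is a countable set $Y \subset V$ such that these balls are pairwise disjoint for $y \in Y$, while the balls $B_{5C_1r_y}(y)$, $y \in Y$, cover $V$.

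The balls $B^y$, $y \in Y$, are pairwise disjoint as well. Indeed, suppose that $B^y$ meets $B^{y'}$, with $y,y' \in Y$ and $r_{y'} \leq r_y$. Then $d(x_y,x_{y'}) \leq r_y/2$, so $y' \in B_{C_1r_y}(y)$ by Lemma~\ref{lem:vertex}, and this forces $y'=y$. By \eqref{eq:half},
\begin{equation*}
|V| \leq C\sum_{y \in Y} r_y^n \leq C \Big| \lbrace u \leq Mt \rbrace \cap \bigcup_{y \in Y} B^y \Big|,
\end{equation*}
which proves (ii).
\end{proof}

\section{\texorpdfstring{$L^\varepsilon$}{L-epsilon}-estimate} \label{sec:Leps}

We now apply Proposition~\ref{prop:measure} to the layers of the distance to a sublevel set.

\begin{proposition} \label{prop:Leps}
There is a universal constant $\varepsilon \in (0,1]$ such that, under \eqref{eq:normalized},
\begin{equation*}
|\lbrace u \geq t \rbrace \cap B_R| \leq C t^{-\varepsilon} R^n \quad\text{for all } t>0.
\end{equation*}
\end{proposition}

\begin{proof}
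For integers $k \geq 0$, put
\begin{equation*}
F_k = \lbrace u \leq 2M^k \rbrace, \qquad d_k = \dist(\cdot,F_k), \qquad m_k = R^{-n}|B_R \setminus F_k|.
\end{equation*}
Since $o \in F_0$, we have $d_0 \leq R$ in $B_R$. By induction, Proposition~\ref{prop:measure}\,(i) with $V=B_R$ gives $d_k \leq 4^{-k}R$ in $B_R$. Moreover, $d_k>0$ in $B_R \setminus F_k$, because $u$ is continuous in $B_R$.

Fix $k$. It follows that $B_R \setminus F_k$ is the union of the layers
\begin{equation*}
V_j = \lbrace y \in B_R : 2\rho_j < d_k(y) \leq 4\rho_j \rbrace, \qquad \rho_j = 2^{-j}R, \quad j \geq 2k+2.
\end{equation*}
If $\dist(z,V_j)<\rho_j$, then $\rho_j < d_k(z) < 5\rho_j$ and $z \in B_{(1+4^{-k})R}$. In particular, $z \notin F_k$, and a given $z$ has this property for at most three values of $j$. We apply Proposition~\ref{prop:measure}\,(ii) to each $V_j$, with $\rho=\rho_j$ and $t=2M^k$, and sum over $j$:
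\begin{equation*}
|B_R \setminus F_k| \leq C \, |(F_{k+1} \setminus F_k) \cap B_{(1+4^{-k})R}|.
\end{equation*}
The annulus $B_{(1+4^{-k})R} \setminus B_R$ has volume at most $C4^{-k}R^n$. Hence $m_k \leq C_2(m_k-m_{k+1}+4^{-k})$ for a universal $C_2 \geq 2$. In other words,
\begin{equation*}
m_{k+1} \leq q \, m_k + 4^{-k}, \qquad q = 1-1/C_2 \in [1/2,1).
\end{equation*}
Iterating, we get $m_k \leq q^k (m_0 + \sum_{i \geq 0} q^{-i-1}4^{-i}) \leq Cq^k$.

Define $\varepsilon \in (0,1]$ by $M^{-\varepsilon}=q$. If $2M^k<t \leq 2M^{k+1}$, then $|\lbrace u \geq t \rbrace \cap B_R| \leq m_kR^n \leq Ct^{-\varepsilon}R^n$. For $t \leq 2$ the estimate is trivial.
\end{proof}

\begin{corollary}[Weak Harnack inequality] \label{cor:WHI}
Let $0<r \leq 1$ and $E>0$. Suppose that $w \in C^2(B_{3r}(x)) \cap L^\infty(\Hn)$ is nonnegative in $\Hn$ and that $\M^-w \leq Er^{-2s}$ in $B_{3r}(x)$. Then
\begin{equation*}
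|\lbrace w \geq t \rbrace \cap B_r(x)| \leq C \Big( \frac{w(x)+E}{t} \Big)^\varepsilon r^n \quad\text{for all } t>0.
\end{equation*}
\end{corollary}

\begin{proof}
The function $1+w/(w(x)+E)$ satisfies \eqref{eq:normalized} with $x$ and $r$ in place of $o$ and $R$.
\end{proof}

\section{Harnack inequality} \label{sec:Harnack}

We first bound a normalized solution from above. The required control of its tail is already contained in Lemma~\ref{lem:contact}.

\begin{proposition} \label{prop:sup}
Let $0<R \leq 1$. If $u \in C^2(B_{3R}) \cap L^\infty(\Hn)$ satisfies \eqref{eq:normalized} and $\M^+u \geq -R^{-2s}$ in $B_{3R}$, then $u \leq C$ in $B_{R/2}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:contact} with $y=o$ and $\ell=R$. Here $\psi_o \leq h_o \leq u(o) \leq 2$, so the contact point $x_1 \in B_{2R}$ satisfies
\begin{equation} \label{eq:tail}
\int_\Hn (u-2)^+ K_{x_1} \, \d z \leq CR^{-2s}.
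\end{equation}

Let $\beta=n/\varepsilon$, and let $A$ be the maximum of $(1-d(x,o)/R)^\beta u(x)$ over $\overline{B_R}$. It suffices to show that $A \leq C$, and we may assume $A \geq 2$. The maximum is attained at some $x_0 \in B_R$. For a parameter $\theta \in (0,1/8)$, put
\begin{equation*}
\gamma = 1-\frac{d(x_0,o)}{R}, \qquad H=u(x_0)=\gamma^{-\beta}A, \qquad r=\theta\gamma R, \qquad H'=(1-4\theta)^{-\beta}H.
\end{equation*}
The constants $C$ below do not depend on $\theta$. We have $B_{4r}(x_0) \subset B_R$, and $u \leq H'$ in $B_{4r}(x_0)$ by the choice of $x_0$.

Consider $w=(H'-u)^+$. The function $(u-H')^+$ vanishes in $B_{4r}(x_0)$ and is at most $(u-2)^+$. Thus, for $x \in B_{3r}(x_0)$, it follows from \eqref{eq:truncation}, \eqref{eq:shift}, and \eqref{eq:tail} that
\begin{equation*}
\M^-w(x) \leq -\M^+u(x) + \Lambda \int_{\Hn \setminus B_r(x)} (u-2)^+ K_x \, \d z \leq C\Big(\frac{R}{r}\Big)^{n+2s} R^{-2s} = C\Big(\frac{R}{r}\Big)^{n} r^{-2s}.
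\end{equation*}

At every point of $B_r(x_0)$, either $u \geq H/2$ or $w \geq H/2$. We estimate the first set by Proposition~\ref{prop:Leps} and the second by Corollary~\ref{cor:WHI}. Since $w(x_0)=H'-H$, this gives
\begin{equation*}
c \, r^n \leq |B_r(x_0)| \leq CH^{-\varepsilon}R^n + C\bigg( \frac{H'-H+(R/r)^n}{H} \bigg)^\varepsilon r^n.
\end{equation*}
Now $\varepsilon \leq 1$, $R/r \geq 1$, and $(R/r)^nH^{-\varepsilon} = \theta^{-n}A^{-\varepsilon}$ by the choice of $\beta$. Therefore
\begin{equation*}
1 \leq C\big( (1-4\theta)^{-\beta}-1 \big)^\varepsilon + C\theta^{-n}A^{-\varepsilon}.
\end{equation*}
We fix a universal $\theta$ for which the first term on the right is at most $1/2$, and conclude that $A \leq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Harnack}]
Now let $R>0$ be arbitrary. Put $r_0=\min\lbrace R,1 \rbrace$ and take $E>C_0r_0^{2s}$. For $x \in B_R$, Proposition~\ref{prop:sup} applies to $1+u/(u(x)+E)$ in the ball $B_{3r_0}(x) \subset B_{7R}$. It gives
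\begin{equation*}
u(z)+E \leq C(u(x)+E) \quad\text{whenever } d(x,z)<r_0/2.
\end{equation*}
Any two points of $B_R$ are joined by a geodesic in $B_R$, which can be cut into at most $5(1+R)$ pieces of length less than $r_0/2$. We iterate along these pieces and let $E$ decrease to $C_0r_0^{2s}$. The result is
\begin{equation} \label{eq:Harnack}
\sup_{B_R} u \leq e^{C(1+R)} \Big( \inf_{B_R} u + C_0 \min\lbrace R,1 \rbrace^{2s} \Big).
\end{equation}
Finally, since $r_0 \leq 7R$, estimate \eqref{eq:total} shows that
\begin{equation} \label{eq:scale}
\frac{\mathcal{I}_{0,1}(7R)}{(7R)^2} \leq \int_\Hn \min\Big\lbrace 1, \frac{d(o,z)^2}{r_0^2} \Big\rbrace K_o(z) \, \d z \leq Cr_0^{-2s}.
\end{equation}
The theorem follows from \eqref{eq:Harnack} and \eqref{eq:scale}.
\end{proof}

\section{H\"older estimates} \label{sec:Holder}

Instead of iterating over scales, we apply \eqref{eq:Harnack} at a scale where the H\"older quotient is almost maximal.

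\begin{proof}[Proof of Theorem~\ref{thm:Holder}]
Let $r_0=\min\lbrace R,1 \rbrace$, and let $\alpha \in (0,s_0/2]$ be chosen later. The constants $C$ below do not depend on $\alpha$. Fix $x \in \overline{B_R}$ and put
\begin{equation*}
\osc(r) = \sup_{B_r(x)} u - \inf_{B_r(x)} u, \qquad S = \sup_{r>0} r^{-\alpha}\osc(r).
\end{equation*}
The number $S$ is finite, because $u$ is bounded and is Lipschitz near $x$. We claim that
\begin{equation} \label{eq:S}
S \leq Cr_0^{-\alpha} \big( \|u\|_{L^\infty(\Hn)} + C_0r_0^{2s} \big).
\end{equation}
This proves the theorem, in view of \eqref{eq:scale}, the bound $|u(z)-u(x)| \leq S \, d(x,z)^\alpha$, and $R/r_0 \leq 1+R$.

Choose $r>0$ with $S \leq 2^\alpha r^{-\alpha}\osc(r)$. Then
\begin{equation} \label{eq:growth}
\osc(\rho) \leq (2\rho/r)^\alpha \osc(r) \quad\text{for all } \rho>0.
\end{equation}
If $r \geq r_0/2$, then \eqref{eq:S} is immediate. So let $r<r_0/2$, in which case $B_{8r}(x) \subset B_{7R}$. Let $m_-$ and $m_+$ be the infimum and the supremum of $u$ over $B_{8r}(x)$, and let $v$ be either of the functions $u-m_-$ and $m_+-u$. Then $v$ satisfies \eqref{eq:main}, and $v \geq 0$ in $B_{8r}(x)$. Since $m_+-m_- \geq \osc(r)$, it follows from \eqref{eq:growth} that
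\begin{equation*}
v^-(z) \leq \big( (2d(x,z)/r)^\alpha - 1 \big) \osc(r) \quad\text{for } z \notin B_{8r}(x).
\end{equation*}
For such $z$ and for $x' \in B_{7r}(x)$, we have $d(x',z) \geq d(x,z)/8 \geq r$. Hence \eqref{eq:far} gives
\begin{equation*}
\int_\Hn v^- K_{x'} \, \d z \leq Cr^{-2s}\osc(r) \int_1^\infty \frac{(16\tau)^\alpha-1}{\tau^{1+s_0}} \, \d\tau \leq C\alpha \, r^{-2s}\osc(r),
\end{equation*}
where we used $(16\tau)^\alpha-1 \leq \alpha (16\tau)^{s_0/2}\log(16\tau)$.

By \eqref{eq:truncation}, the nonnegative function $v^+$ satisfies the two inequalities of \eqref{eq:main} in $B_{7r}(x)$, with $C_0$ replaced by $C_0+C\alpha \, r^{-2s}\osc(r)$. We apply \eqref{eq:Harnack} to $v^+$ in $B_r(x)$, for both choices of $v$, and add the results:
\begin{equation*}
\osc(8r)+\osc(r) \leq C\big( \osc(8r)-\osc(r) + \alpha\osc(r) + C_0r^{2s} \big).
\end{equation*}
By \eqref{eq:growth}, $\osc(8r)-\osc(r) \leq (16^\alpha-1)\osc(r) \leq C\alpha\osc(r)$. A small universal choice of $\alpha$ therefore yields $\osc(r) \leq CC_0r^{2s}$. Thus $S \leq CC_0r^{2s-\alpha} \leq CC_0r_0^{2s-\alpha}$, and \eqref{eq:S} is proved.
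\end{proof}

\appendix

\section{The size of the kernel} \label{sec:appendix}

Davies and Mandouvalos \cite[Theorem~3.1]{DM88} proved that, for all $t>0$ and $\rho \geq 0$,
\begin{equation} \label{eq:DM}
p_1(t,\rho) \asymp t^{-\frac{n}{2}} (1+\rho)(1+\rho+t)^{\frac{n-3}{2}} \exp\left( -\frac{(n-1)^2t}{4} - \frac{(n-1)\rho}{2} - \frac{\rho^2}{4t} \right),
\end{equation}
with constants depending only on $n$.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We have $1/|\Gamma(-s)| = s(1-s)/\Gamma(2-s) \asymp 1-s$. It remains to show that $J(\rho) = \int_0^\infty p_1(t,\rho) t^{-1-s} \, \d t$ is comparable to $\rho^{-n-2s}$ for $\rho \leq 1$, and to $\rho^{-1-s}e^{-(n-1)\rho}$ for $\rho \geq 1$.

Let $\rho \leq 1$. By \eqref{eq:DM}, the range $t \geq 1$ contributes at most $C$ to $J(\rho)$. The contribution of $t \leq 1$ is comparable to
\begin{equation*}
\int_0^1 t^{-\frac{n}{2}-1-s} e^{-\frac{\rho^2}{4t}} \, \d t = \rho^{-n-2s} \int_0^{\rho^{-2}} \tau^{-\frac{n}{2}-1-s} e^{-\frac{1}{4\tau}} \, \d\tau \asymp \rho^{-n-2s}.
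\end{equation*}

Let $\rho \geq 1$. We put $t=\rho\tau$ and $\xi = ((n-1)\tau-1)/(2\sqrt{\tau})$, so that $\tau \mapsto \xi$ is a diffeomorphism of $(0,\infty)$ onto $\mathbb{R}$. The exponent in \eqref{eq:DM} equals $-(n-1)\rho-\rho\xi^2$, and $1+\rho+t \asymp \rho(1+\tau)$. Hence
\begin{equation*}
J(\rho) \asymp \rho^{-\frac{1}{2}-s} e^{-(n-1)\rho} \int_{\mathbb{R}} G_s(\xi) e^{-\rho\xi^2} \, \d\xi, \qquad G_s(\xi) = \frac{\tau^{\frac{1-n}{2}-s}(1+\tau)^{\frac{n-3}{2}}}{1+(n-1)\tau}.
\end{equation*}
Since $\tau+1/\tau \leq C(1+\xi^2)$, we have $G_s(\xi) \leq C(1+\xi^2)^C$ on $\mathbb{R}$ and $G_s \geq c$ on $[-1,1]$, uniformly in $s$. The last integral is therefore comparable to $\rho^{-1/2}$.
\end{proof}

\end{document}
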